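\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Open Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{cors}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\bd}{\operatorname{Bd}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Cal}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathfrak{F}}

\begin{document}
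\title{How to avoid the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real line is definable in the expansion of the complex field by any bounded subset of $\C$ with nonempty interior. Neither a tameness assumption on the set nor a predicate for the integers is needed. It follows that a closed proper subset of $\C$, or a compact subset of $\C^n$, defines $\R$ over the complex field exactly when one of its cartesian powers has positive Hausdorff dimension. Moreover, every closed proper subset of $\C^n$ of Hausdorff dimension greater than $2n-2$ defines $\R$. For these classes of sets, this removes the o-minimality hypothesis from theorems of Marker and of Peterzil and Starchenko.
\end{abstract}

\maketitle

\section{Introduction}

Which subsets of $\C^n$ make the real line definable when they are added to the complex field? Once $\R$ is definable, so are real and imaginary parts, and the structure becomes an expansion of the real field. The problem is therefore to find the point at which complex geometry turns into real geometry. We solve it for all closed subsets of $\C$ and all compact subsets of $\C^n$. We first give the results in geometric language, and then turn to their model-theoretic context and to the method of proof.

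\subsection*{For geometers}
Let $X\subseteq\C^n$. We say that $X$ \textbf{defines} a set $Y$ if $Y$ can be obtained from $X$ and complex algebraic sets by finitely many boolean operations, cartesian products and coordinate projections. Equivalently, $Y$ is definable with parameters in $(\C,+,\cdot,X)$. Complex conjugation, the modulus and the topology are not among the permitted tools. The following cases are understood.
\begin{itemize}
\item If $X$ is algebraic, then it defines only constructible sets, by Chevalley's theorem.
\item If $X$ is countable, then it does not define $\R$, because $\C$ has too many automorphisms over $X$.
\item If $X$ is semialgebraic and not constructible, then it defines $\R$, by Marker \cite{Marker}.
\item Peterzil and Starchenko \cite{PS} extended Marker's theorem to sets that are definable in an o-minimal expansion of the real field.
\end{itemize}
In the last two cases, boundaries are piecewise smooth. This leaves the question:
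\begin{center}
\emph{Can a domain avoid defining $\R$ by having a sufficiently wild boundary?}
\end{center}
Our main theorem says that it cannot.

\begin{thmA}
Let $X\subseteq\C^n$. If both $X$ and its complement have nonempty interior, then $X$ defines $\R$.
\end{thmA}

\noindent The set $X$ is otherwise arbitrary, and need not even be measurable. For sets without interior, the answer is governed by the Hausdorff dimension $\dim_H$.

\begin{thmB}
Let $A$ be a bounded Borel subset of $\C^n$, or a Borel subset of $\C$ that is not dense. Then $A$ defines $\R$ if and only if $\dim_H A^k>0$ for some $k$.
\end{thmB}

Fornasiero, Hieronymi and Walsberg \cite[Theorem A]{FHW} showed that a nonempty closed subset of $\R^n$ whose Hausdorff dimension exceeds its topological dimension defines all compact sets over the ordered real vector space. Theorem B carries this over to the complex field, where no order is given.

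\begin{cors}
Let $A$ be a nonempty compact subset of $\C^n$ or a nonempty closed subset of $\C$. If the Hausdorff dimension of $A$ exceeds its topological dimension, then $A$ defines $\R$, $\Z$, and every closed subset of every $\C^m$.
\end{cors}

\noindent For instance, the middle-thirds Cantor set and the Koch curve each define all closed sets. So does the Mandelbrot set: it defines $\R$ by Theorem A, hence it defines its own boundary, and that boundary has Hausdorff dimension $2$ by Shishikura \cite{Shi}.

Unbounded closed sets in higher dimension behave differently, as algebraic hypersurfaces show. These examples are extremal.

\begin{thmC}
Let $A$ be a closed proper subset of $\C^n$. If $\dim_H A>2n-2$, then $A$ defines $\R$.
\end{thmC}

\subsection*{For logicians}
By Theorem A, an expansion of the complex field defines $\R$ as soon as it defines a basis for the Euclidean topology. There is no formal reason for this: an algebraically closed valued field defines a basis for its topology, but defines no infinite proper subfield.

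The definability of $\R$ is closely tied to Zilber's conjecture that $(\C,+,\cdot,\exp)$ is \textbf{quasiminimal}, meaning that its definable subsets of $\C$ are countable or cocountable. See Kirby \cite{Kirby} for a survey. The conjecture implies that $\R$ is not definable in this structure. Other entire functions can destroy quasiminimality. The classical examples, pointed out by Zilber, are Fatou--Bieberbach maps, which are biholomorphisms from $\C^2$ onto proper subdomains. Dembner recently found an example in one variable (see the account in \cite[\S1]{Frank}).

The work closest to ours is by Frank \cite{Frank}. He studies the entire function $f$ on $\C^2$ determined by
\begin{equation}\label{eq:frank}
f(4x,4y)=4f(x,y)-4f(2y,2x)^2,\qquad f(0,0)=0,\qquad Df(0,0)=(1,0),
\end{equation}
and shows that $(\C,+,\cdot,f)$ defines a bounded open neighbourhood $S$ of $0$. He then defines $\R$ in $(\C,+,\cdot,f,\Z)$ by the formula $x\Z\subseteq\Z+S$. This works for every bounded neighbourhood of $0$, but it needs a predicate for $\Z$. As far as we know, the only earlier general results that do without such a predicate are the o-minimal ones quoted above.

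\begin{thmD}\leavevmode
\begin{enumerate}
\item Every Fatou--Bieberbach map whose image is not dense defines $\R$. The function $f$ in \eqref{eq:frank} defines both $\R$ and $\Z$.
\item Suppose that an expansion of the complex field by entire functions does not define $\R$. Then every existentially definable subset of $\C$ is countable or has a complement of Hausdorff dimension zero.
\end{enumerate}
\end{thmD}

\noindent Statement (2) is a partial converse to the implication from quasiminimality to the undefinability of $\R$. We do not decide whether $(\C,+,\cdot,\exp)$ defines $\R$.

The proof of Theorem A runs as follows. A bounded set $B$ with interior lets us measure distances up to a constant factor. This is enough to recognize approximately convex sets, so it suffices to find one definable family with a line segment among its limits. To find it, we magnify the boundary $X$ of $\cl(\Int B)$ and locate a limiting pattern $M$ that recurs densely in part of $X$. If $M$ has a translation or a one-parameter group of symmetries, then we obtain a line from its symmetries. Otherwise each approximate copy of $M$ carries a local coordinate. A single point $c$ lies in a nested sequence of such copies, and we can prescribe its coordinate in each of them. Reading $k$ successive coordinates, we approximate arbitrary finite subsets of a piece of $M^k$ by members of one definable family. Finally, either $M$ is coarsely dense in the plane, or a linear image of this piece of $M^k$ has interior for some $k$. In both cases we obtain a segment.

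Several of these ideas are borrowed. The engine of \cite{FHW} is to raise a set to a cartesian power and then apply Marstrand's projection theorem to produce interior. That device goes back to Edgar and Miller \cite{EM01,EM03}. We use it twice, at the end of the proof of Theorem A and again to deduce Theorem B. Storing a sequence of choices in one parameter at nested scales is the method of Hieronymi \cite{H} and of Hieronymi and Tychonievich \cite{HT}, and it underlies \cite[Theorem C]{FHW}. Those arguments need an order and a definable countable dense set. We have neither, and recurrent patterns take their place. Our patterns are microsets in the sense of Furstenberg \cite{Fu}, and Lemma \ref{lem:exist} uses a point-picking argument familiar from blow-up analysis.

Section 2 collects the facts that we need from geometric measure theory and topology. Section 3 treats limits of definable families and their symmetries. Recurrent patterns are found in Section 4. Section 5 contains the coding argument and the proof of Theorem A. In Section 6 we deduce the other results and discuss their optimality.

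\section{Prerequisites}

\subsection*{Notation}
We write $\cl$, $\Int$ and $\bd$ for closure, interior and boundary. The open disc with centre $a$ and radius $r$ is $D(a,r)$, and $W$ is the closed unit disc. A \textbf{frame} is a map $g(z)=a+\lambda z$ with $a\in\C$ and $\lambda\in\C\setminus\{0\}$. We put $\lambda_g=\lambda$ and $|g|=|\lambda|$. Frames form a Lie group under composition. We identify $g$ with the pair $(a,\lambda)$, so that we can quantify over frames. \emph{Definable} always allows parameters.

\subsection*{Projections and slices}
The $s$-energy of a measure $\mu$ is
\[
I_s(\mu)=\iint|x-x'|^{-s}\,d\mu(x)\,d\mu(x').
\]
In particular, $I_0(\mu)$ is the square of the total mass. For the next fact see \cite[Chapter 8]{Mattila}.

\begin{fact}\label{fact:energy}
Let $A,A'$ be Borel subsets of Euclidean spaces and let $s>0$.
\begin{enumerate}
\item If $\dim_H A>s$, then some probability measure whose support is a compact subset of $A$ has finite $s$-energy.
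\item If $A$ carries a nonzero finite measure of finite $s$-energy, then $\dim_H A\geq s$.
\item $\dim_H(A\times A')\geq\dim_H A+\dim_H A'$.
\end{enumerate}
\end{fact}

We need the projection and slicing theorems of Marstrand and Mattila for complex linear maps. The usual proof \cite[Chapters 9 and 10]{Mattila} applies, and we include it for completeness.

\begin{lem}\label{lem:slice}
Let $d\geq1$ and let $A\subseteq\C^N$ be Borel with $\dim_H A>2d$. Then there are a surjective $\C$-linear map $P:\C^N\to\C^d$ and a set $Y\subseteq\C^d$ of positive Lebesgue measure such that $\dim_H(A\cap P^{-1}(y))>0$ for all $y\in Y$.
\end{lem}

\begin{proof}
Note that $N>d$. Choose $t>0$ and a probability measure $\mu$, with compact support in $A$, such that $I_{2d+t}(\mu)<\infty$. Let $\Omega$ be the Euclidean unit ball in the space of complex $d\times(N-d)$ matrices. For $w\in\Omega$ and $u=(u',u'')\in\C^d\times\C^{N-d}$, put $P_w(u)=u'+wu''$. We claim that for $u\neq0$,
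\begin{equation}\label{eq:transversal}
\operatorname{Leb}\{w\in\Omega:|P_w(u)|\leq r\}\leq C\,(r/|u|)^{2d}.
\end{equation}
If $|u''|\geq|u|/4$, this holds because $wu''$ is confined to a ball of radius $r$ in $\C^d$. Otherwise $|P_w(u)|\geq|u|/2$ for all $w\in\Omega$, and the claim is trivial.

For $j\geq1$ let $\mu_{w,y,j}$ be $j^{2d}$ times the restriction of $\mu$ to $\{x:|P_w(x)-y|\leq1/j\}$. Let $s\in\{0,t\}$. Integrating first in $y$ and then applying \eqref{eq:transversal} with $r=2/j$, we get
\[
\int_\Omega\int_{\C^d}I_s(\mu_{w,y,j})\,dy\,dw\leq C' I_{2d+s}(\mu)<\infty,
\]
where $C'$ does not depend on $j$. By Fatou's lemma we can fix $w$ such that $\liminf_j\int I_s(\mu_{w,y,j})\,dy$ is finite for both values of $s$.

The case $s=0$ says that the averages of $(P_w)_*\mu$ over balls of radius $1/j$ are bounded in $L^2$ along a subsequence. Hence $(P_w)_*\mu$ has a density. By Lebesgue differentiation, the mass of $\mu_{w,y,j}$ tends to a positive finite limit for all $y$ in a set of positive measure. The case $s=t$ and Fatou's lemma give $\liminf_jI_t(\mu_{w,y,j})<\infty$ for almost every $y$. If $y$ has both properties, then a subsequence of the $\mu_{w,y,j}$ with bounded $t$-energy converges weakly to a nonzero measure on $A\cap P_w^{-1}(y)$. Energy is lower semicontinuous, so $\dim_H(A\cap P_w^{-1}(y))\geq t$.
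\end{proof}

\begin{cor}[compare \cite{EM03}]\label{cor:power}
Let $A\subseteq\C^n$ be Borel, and suppose that some cartesian power of $A$ has positive Hausdorff dimension. Then there are $k$ and a $\C$-linear $T:\C^{nk}\to\C$ such that $T(A^k)$ has interior.
\end{cor}

\begin{proof}
By Fact \ref{fact:energy}(3), $\dim_H A^m>2$ for some $m$. Lemma \ref{lem:slice} gives a linear $P:\C^{nm}\to\C$ such that $P(A^m)$ contains a set of positive measure. By Steinhaus' theorem, $P(A^m)-P(A^m)$ has interior. This set is a linear image of $A^{2m}$.
\end{proof}

\subsection*{Continua}
By a \textbf{continuum} we mean a compact connected subset of $\C$ with more than one point. A continuum has Hausdorff dimension at least one. Statement (1) below holds because a zero-dimensional set does not separate a disc \cite[Chapter IV]{HW}. Statement (2) is the boundary bumping theorem \cite[Chapter V]{Nadler}.

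\begin{fact}\label{fact:continua}\leavevmode
\begin{enumerate}
\item If $X\subseteq\C$ is closed, $O$ is an open disc and $O\setminus X$ is disconnected, then $X\cap O$ contains a continuum.
\item If $\Gamma$ is a continuum, $x\in\Gamma$ and $r>0$ is small enough, then $\Gamma\cap\cl D(x,r)$ contains a continuum joining $x$ to $\bd D(x,r)$.
\end{enumerate}
\end{fact}

\subsection*{The space of closed sets}
Let $\F$ be the set of nonempty closed subsets of $\C$, with the topology of locally uniform convergence of the functions $\dist(\cdot,Y)$. Thus $Y_i\to M$ if and only if the following two conditions hold: every point of $M$ is the limit of a sequence $y_i\in Y_i$, and every accumulation point of such a sequence lies in $M$. The space $\F$ is metrizable, and the group of frames acts continuously on it. The members of $\F$ that meet a given compact set form a compact subspace. Convergence in the Hausdorff metric implies convergence in $\F$.

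\section{Limit sets}

Until the end of Section 5 we work in an expansion of $(\C,+,\cdot)$ that defines a set $B$ with
\[
D(0,\rho)\subseteq B\subseteq W,
\]
where $0<\rho<1$ is fixed. For nonempty $Y\subseteq\C$ and $\lambda\neq0$ we have
\begin{equation}\label{eq:measure}
\dist(z,Y)<\rho|\lambda|\ \Longrightarrow\ z\in Y+\lambda B\ \Longrightarrow\ \dist(z,Y)\leq|\lambda|.
\end{equation}
Hence closures, interiors and boundaries of definable subsets of $\C$ are definable, uniformly in families.

We call $Y,Y'\in\F$ \textbf{$\epsilon$-close} if
\[
Y\cap\epsilon^{-1}B\subseteq Y'+\epsilon B\quad\text{and}\quad Y'\cap\epsilon^{-1}B\subseteq Y+\epsilon B.
\]
For members of definable families, this is a first-order condition on $\epsilon$ and the parameters. The next fact is immediate from \eqref{eq:measure}.

\begin{fact}\label{fact:close}\leavevmode
\begin{enumerate}
\item If $Y_i\to M$, $\epsilon_i\to0$ and $Y_i'$ is $\epsilon_i$-close to $Y_i$, then $Y_i'\to M$.
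\item For every $\epsilon>0$, every $M\in\F$ has a neighbourhood in which any two members are $\epsilon$-close.
\end{enumerate}
\end{fact}

\begin{defn}
A set $M\in\F$ is a \textbf{limit set} if there are a definable family $(Y_a)$ of subsets of $\C$ and parameters $a_i$ such that $\cl(Y_{a_i})\to M$.
\end{defn}

We may always take the members of the family to be closed. The limits of one family form a closed subset of $\F$, and we can enlarge the family by applying all frames to it. So if $M$ is a limit set, $g_i$ are frames and $g_iM\to M'$, then $M'$ is a limit set.

\begin{lem}\label{lem:segment}
If a line, or a line segment of positive length, is a limit set, then $\R$ is definable.
\end{lem}

\begin{proof}
After applying a frame, we have a definable family $(Y_a)$ with $Y_{a_i}\to M$, where $M$ is convex and $[0,1]\subseteq M\subseteq\R$. For $\delta\neq0$, call $Y_a$ \emph{$\delta$-convex} if $Y_a+\delta B$ contains $0$, $1$, and $(x+y)/2$ for all $x,y\in Y_a\cap\delta^{-1}B$. Let $I$ be the definable set of all $z$ with the following property:
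\begin{quote}
for every $\epsilon\neq0$ there is $\delta\neq0$ such that $z\in Y_a+\epsilon B$ whenever $Y_a$ is $\delta$-convex.
\end{quote}
For each fixed $\delta$, the sets $Y_{a_i}$ are eventually $\delta$-convex. Hence $I\subseteq M$.

Now suppose that $Y_a$ is $\delta$-convex, where $|\delta|<\rho/2$ and $(m+1)|\delta|\leq1$. Then $\delta^{-1}B$ contains all points of modulus at most $2$. By induction on $l\leq m$, every number $j/2^l\in[0,1]$ is within $(l+1)|\delta|$ of $Y_a$. Choosing first $m$ large and then $\delta$ small, we see that $[0,1]\subseteq I$. Therefore $z$ is real if and only if one of $\pm z,\pm1/z$ lies in $I$.
\end{proof}

\subsection*{Symmetries}
For $M\in\F$, let $\Sym(M)$ be the group of frames $g$ with $gM=M$, and let $\Per(M)=\{t\in\C:M+t=M\}$. Both groups are closed.

\begin{lem}\label{lem:periods}
If $M$ is a limit set, then so is $\Per(M)$.
\end{lem}

\begin{proof}
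Let $Y_i\to M$, where the $Y_i$ belong to one definable family. Then $Y_i+t\to M$ uniformly for $t$ in bounded subsets of $\Per(M)$. By Fact \ref{fact:close}(2), we may pass to a subsequence so that
\[
Z_i=\{t: Y_i+t\text{ is $(1/i)$-close to }Y_i\}
\]
contains $\Per(M)\cap D(0,i)$. The $Z_i$ belong to one definable family. Suppose that $t_i\in Z_i$ and that $t_i\to t$ along a subsequence. Along this subsequence $Y_i+t_i$ tends to $M+t$, and by Fact \ref{fact:close}(1) it also tends to $M$. So $t\in\Per(M)$. Thus $\cl(Z_i)\to\Per(M)$.
\end{proof}

\begin{lem}\label{lem:subgroup}
If a closed additive subgroup $\Lambda$ of $\C$, other than $\{0\}$ and $\C$, is a limit set, then $\R$ is definable.
\end{lem}

\begin{proof}
If $\Lambda$ is cyclic or contains a line, then a sequence of dilates of $\Lambda$ converges to a line, and Lemma \ref{lem:segment} applies. So assume that $\Lambda$ is a lattice. Let $Y_i\to\Lambda$, with the $Y_i$ in one definable family.

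Let $\Lambda^*$ be the countable set of $w\in\C$ such that $\operatorname{Re}(w\Lambda)\subseteq\Z$. Choose $a$ transcendental over $\Q(\Lambda\cup\Lambda^*)$. For every finite $S\subseteq\Lambda$, the homomorphism
\[
\C\to(\C/\Lambda)^S,\qquad t\mapsto\Big(\frac{t}{x-a}+\Lambda\Big)_{x\in S},
\]
has dense image. Indeed, a character that is trivial on the image is given by numbers $w_x\in\Lambda^*$ with $\sum_{x\in S}w_x/(x-a)=0$, and transcendence of $a$ forces all $w_x$ to vanish.

Fix $\epsilon>0$ such that some point is at distance greater than $\epsilon$ from $\Lambda$. Given a nonempty finite $F\subseteq\Lambda$, choose $R$ with $F\subseteq D(0,\rho R)$ and put $S=\Lambda\cap RW$. By density there is $t$ such that $\dist(t/(x-a),\Lambda)$ is less than $\rho\epsilon$ for $x\in F$, and greater than $\epsilon$ for $x\in S\setminus F$. By \eqref{eq:measure}, the sets
\[
\{x\in Y_i\cap RB: x\neq a,\ t/(x-a)\in Y_i+\epsilon B\}
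\]
converge to $F$. They lie in a definable family that does not depend on $F$. Now take $F=\{0,v,\dots,nv\}$ for a nonzero $v\in\Lambda$, divide by $nv$, and let $n\to\infty$. This shows that $[0,1]$ is a limit set, and Lemma \ref{lem:segment} applies.
\end{proof}

\begin{prop}\label{prop:sym}
Suppose that $\R$ is not definable. Let $M\neq\C$ be a limit set with more than one point. Then $\Sym(M)$ is discrete and its elements have a common fixed point.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:periods} and \ref{lem:subgroup}, $\Per(M')=\{0\}$ for every limit set $M'\neq\C$. In particular, $\Sym(M)$ contains no nontrivial translation. Commutators of frames are translations, so $\Sym(M)$ is abelian. A frame that is not a translation has exactly one fixed point. Hence the elements of $\Sym(M)$ have a common fixed point.

Suppose that $\Sym(M)$ is not discrete. Being a closed subgroup of a Lie group, it contains the flow $(\varphi_t)_{t\in\R}$ of a nonzero vector field $v(z)=\alpha z+\beta$. This field has at most one zero. The complement of a point is connected, so $\bd(M)$ has at least two points, and we can choose $x\in\bd(M)$ with $v(x)\neq0$. Take $y\notin M$ close to $x$, and let $p$ be a point of $M$ nearest to $y$. Then $v(p)\neq0$, and $p$ lies on the boundary of an open disc disjoint from $M$.

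A subsequence of the sets $j(M-p)$, $j\geq1$, converges to a limit set $M'$, and $M'$ lies in a half-plane. If $m_j\in M$ and $j(m_j-p)\to m$, then
\[
j(\varphi_{t/j}(m_j)-p)\to m+tv(p)\qquad\text{for all }t\in\R.
\]
Thus $\R v(p)\subseteq\Per(M')$, a contradiction.
\end{proof}

\section{Recurrent patterns}

In this section and the next, $X\in\F$ is definable. For a frame $g$ we write $X_g=g^{-1}(X)$. This is the picture of $X$ in the coordinate given by $g$.

\begin{defn}
A set $M\in\F$ is \textbf{recurrent} (for $X$) if for every neighbourhood $\Cal U$ of $M$ there is an open set $O$ meeting $X$ with the following property: every open set that meets $X\cap O$ contains $gW$ for some frame $g$ with $X_g\in\Cal U$.
\end{defn}

A recurrent set is a limit set. If $M$ is recurrent and $u$ is a frame, then $u^{-1}M$ is recurrent. This is because $X_{gu}=u^{-1}X_g$, and $guW$ lies in a given neighbourhood of a point once $gW$ lies in a small enough neighbourhood of that point.

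\begin{lem}\label{lem:compact}
Let $\Cal K\subseteq\F$ be compact and let $O_0$ be an open set meeting $X$. Suppose that for every neighbourhood $\Cal U$ of $\Cal K$, every open set that meets $X\cap O_0$ contains some $gW$ with $X_g\in\Cal U$. Then some member of $\Cal K$ is recurrent.
\end{lem}

\begin{proof}
Suppose not. Then each $M\in\Cal K$ has an open neighbourhood $\Cal U_M$ with the following property: every open set meeting $X$ has an open subset that meets $X$ and contains no $gW$ with $X_g\in\Cal U_M$. Finitely many of the $\Cal U_M$ cover $\Cal K$. Shrink $O_0$ once for each of them. The resulting open set contradicts the hypothesis for the union of these neighbourhoods.
\end{proof}

\begin{lem}\label{lem:exist}
Suppose that $X$ is nowhere dense, and that $X\cap O$ contains a continuum whenever $O$ is an open set meeting $X$. Then there is a recurrent $M\neq\C$ such that one of the following holds:
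\begin{enumerate}
\item $M$ contains a continuum;
\item $\dist(z,M)\leq2$ for all $z\in\C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\eta>0$, let $\Cal K_\eta$ be the set of $M\in\F$ such that $M\cap W$ contains a continuum joining $0$ to $\bd W$, and $\dist(z,M)\geq\eta$ for some $z\in W$. Hausdorff limits of compact connected sets are connected, so $\Cal K_\eta$ is compact. Suppose that there are $\eta$ and an open $O_0$ meeting $X$ such that every open set meeting $X\cap O_0$ contains some $gW$ with $X_g\in\Cal K_\eta$. Then Lemma \ref{lem:compact} gives (1).

So assume that there are no such $\eta$ and $O_0$. Let $O$ be any open set meeting $X$, let $R\geq1$, and put $\eta=1/(8R)$. By assumption there is an open $O'\subseteq O$ that meets $X$ and contains no $gW$ with $X_g\in\Cal K_\eta$. Take a point $x$ on a continuum in $X\cap O'$, and a small closed disc $\Delta\subseteq O'$ with centre $x$ and radius $r$. Write $\phi(y)=\dist(y,X)$. The frame $z\mapsto x+rz$ satisfies the first condition in the definition of $\Cal K_\eta$, by Fact \ref{fact:continua}(2). So it fails the second, which means that $\phi<\eta r$ on $\Delta$.

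Let $y_0$ maximize $\phi$ on the compact set
\[
S=\{y\in\Delta:|y-x|\leq r/4+2R\,\phi(y)\},
\]
and put $s=\phi(y_0)$. We have $s>0$, because $S$ contains $D(x,r/4)$ and $X$ is nowhere dense. Suppose that $|y-y_0|\leq Rs$. Then $|y-x|\leq r/4+3Rs<r$, so $y\in\Delta$. If $\phi(y)>2s$, then the same inequality puts $y$ in $S$, contrary to the choice of $y_0$. Hence the frame $g(z)=y_0+sz$ satisfies $gW\subseteq O$ and
\begin{equation}\label{eq:hole}
\dist(0,X_g)=1,\qquad \dist(z,X_g)\leq2\ \text{ for }|z|\leq R.
\end{equation}

Let $\Cal K$ be the compact set of $M\in\F$ such that $\dist(0,M)=1$ and $\dist(z,M)\leq2$ for all $z$. Given a neighbourhood $\Cal U$ of $\Cal K$, compactness shows that \eqref{eq:hole} implies $X_g\in\Cal U$ when $R$ is large. Since $O$ was arbitrary, Lemma \ref{lem:compact} gives (2).
\end{proof}

\section{Coding finite sets}

We call $M\in\F$ \textbf{free} if $uW\cap W=\emptyset$ for every $u\in\Sym(M)$ other than the identity. In the next proposition it is important that the family does not depend on $M$ or $F$.

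\begin{prop}\label{prop:code}
For every $k\geq1$ there is a definable family $\Cal Y_k$ of subsets of $\C^k$ with the following property. Let $M$ be free and recurrent, and let $F$ be a nonempty finite subset of $(M\cap D(0,\rho))^k$. Suppose that some $z_*\in M\cap D(0,\rho)$ is not a coordinate of any element of $F$. Then $F$ is a Hausdorff limit of members of $\Cal Y_k$.
\end{prop}

\begin{proof}
Write down the tuples of $F$ one after another, putting $z_*$ after each, and repeat this list periodically. We obtain a sequence $z_1,z_2,\dots$ in $M\cap D(0,\rho)$. Its blocks of $k$ consecutive terms that omit $z_*$ are exactly the elements of $F$, and each of these occurs infinitely often. Choose $\tau>0$ such that $|z_i-z_*|>2\tau$ whenever $z_i\neq z_*$. Let $\delta>0$ be so small that $3\delta<\rho\tau$ and $|z_i|+3\delta<\rho$ for all $i$. We will find a set that approximates $F$ to within $3\delta$ in each coordinate.

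\medskip\noindent\emph{Step 1: recognizing copies of $M$.}
For frames $g,h$, write $g\approx h$ if $1/2\leq|g|/|h|\leq2$ and $|g^{-1}(x)-h^{-1}(x)|<\delta$ for all $x\in gW\cup hW$. We claim that $M$ has a neighbourhood $\Cal U$ such that:
\begin{itemize}
\item[(a)] every member of $\Cal U$ meets each of the discs $D(z_i,\delta)$;
\item[(b)] if $X_g,X_h\in\Cal U$, $gW\cap hW\neq\emptyset$ and $\delta/20\leq|g|/|h|\leq20/\delta$, then $g\approx h$.
\end{itemize}
Only (b) needs proof. If it fails for every $\Cal U$, then there are counterexamples $g_n,h_n$ such that $X_{g_n}$ and $X_{h_n}$ both tend to $M$. The frames $u_n=g_n^{-1}h_n$ stay in a compact set, so we may assume that $u_n\to u$. Since $X_{h_n}=u_n^{-1}X_{g_n}$, we have $u\in\Sym(M)$. Also $uW\cap W\neq\emptyset$. As $M$ is free, $u$ is the identity. But then $g_n\approx h_n$ for large $n$, a contradiction.

By Fact \ref{fact:close}(1), there are $\epsilon>0$ and a neighbourhood $\Cal U'$ of $M$ such that every set $\epsilon$-close to a member of $\Cal U'$ lies in $\Cal U$. By Fact \ref{fact:close}(2), we can shrink $\Cal U'$ so that any two of its members are $\epsilon$-close. Choose a frame $g_0$ with $X_{g_0}\in\Cal U'$, and let
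\[
\Cal G=\{g: X_g\text{ is $\epsilon$-close to }X_{g_0}\}.
\]
This set is definable, and
\[
X_g\in\Cal U'\ \Longrightarrow\ g\in\Cal G\ \Longrightarrow\ X_g\in\Cal U.
\]
Let $O$ be the open set given by recurrence of $M$ for the neighbourhood $\Cal U'$.

\medskip\noindent\emph{Step 2: writing the sequence into one point.}
Choose a closed disc $U_0\subseteq O$ with centre $x_0\in X$ and radius $r_0$, and put $\sigma=r_0/20$. We construct frames $g_1,g_2,\dots\in\Cal G$ and closed discs $U_0\supseteq U_1\supseteq\cdots$, where $U_i$ has centre $x_i\in X$ and radius $r_i$. We maintain the following condition:
\begin{itemize}
\item[$(*)_i$] if $g\in\Cal G$, $|g|\leq\sigma$ and $gW$ meets $U_i$, then either $|g|\leq r_i/20$, or $g\approx g_j$ for some $j$ with $1\leq j\leq i$.
\end{itemize}
It is trivial for $i=0$. Given $U_i$, let
\[
\Cal S=\{g\in\Cal G:|g|\leq r_i/20\ \text{ and }\ |g(0)-x_i|\leq r_i/2+4|g|\}.
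\]
This set is nonempty by the choice of $O$, applied to $D(x_i,r_i/20)$. Choose $g_{i+1}\in\Cal S$ such that $|g|<2|g_{i+1}|$ for all $g\in\Cal S$. Then $g_{i+1}W\subseteq U_i$. By (a), there is $x_{i+1}\in X$ with $|g_{i+1}^{-1}(x_{i+1})-z_{i+1}|<\delta$. Put $r_{i+1}=\delta|g_{i+1}|$. Then
\begin{equation}\label{eq:position}
g_{i+1}^{-1}(U_{i+1})\subseteq D(z_{i+1},2\delta)\subseteq D(0,\rho),
\end{equation}
so $U_{i+1}\subseteq g_{i+1}W\subseteq U_i$.

To verify $(*)_{i+1}$, suppose that $g\in\Cal G$, $|g|\leq\sigma$ and $gW$ meets $U_{i+1}$. By $(*)_i$ we may assume that $|g|\leq r_i/20$. The discs $gW$ and $g_{i+1}W$ meet. If $|g|\geq2|g_{i+1}|$, then
\[
|g(0)-x_i|\leq|g|+|g_{i+1}|+\big(r_i/2+4|g_{i+1}|\big)\leq r_i/2+4|g|.
\]
This would put $g$ in $\Cal S$, contrary to the choice of $g_{i+1}$. So $|g|<2|g_{i+1}|$. By (b), either $g\approx g_{i+1}$ or $|g|<\delta|g_{i+1}|/20=r_{i+1}/20$. This proves $(*)_{i+1}$.

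By construction,
\begin{equation}\label{eq:scales}
|g_1|\leq\sigma,\qquad |g_{i+1}|\leq\delta|g_i|/20\quad(i\geq1).
\end{equation}
In particular $r_i\to0$. Let $c$ be the common point of the discs $U_i$.

\medskip\noindent\emph{Step 3: reading the sequence.}
Consider the definable set
\[
\Cal E=\{g\in\Cal G:\lambda_g\in\sigma B\ \text{ and }\ g^{-1}(c)\in B\}.
\]
By \eqref{eq:position} and \eqref{eq:scales}, $g_i\in\Cal E$ for all $i\geq2$. Conversely, if $g\in\Cal E$, then $|g|\leq\sigma$ and $c\in gW$. So $(*)_i$, for large $i$, shows that $g\approx g_j$ for some $j\geq1$. This $j$ is unique by \eqref{eq:scales}, and we call it the \emph{index} of $g$. By \eqref{eq:position},
\begin{equation}\label{eq:read}
|g^{-1}(c)-z_j|<3\delta\quad\text{whenever $g\in\Cal E$ has index $j$.}
\end{equation}

For $g,h\in\Cal E$, write $g\prec h$ if $\lambda_h/\lambda_g\in\frac15B$. If the index of $h$ is larger than that of $g$, then $|h|/|g|\leq\delta/5<\rho/5$, so $g\prec h$. Otherwise $|h|/|g|\geq1/4$, so $g\not\prec h$. Call $h$ a \emph{successor} of $g$ if $g\prec h$ and no $e\in\Cal E$ satisfies $g\prec e\prec h$. This relation is definable, and it holds exactly when the index of $h$ is one more than that of $g$. Moreover, by \eqref{eq:read} and the choice of $\tau$ and $\delta$, a frame $g\in\Cal E$ of index $j$ satisfies $g^{-1}(c)\in z_*+\tau B$ if and only if $z_j=z_*$.

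Let $Y$ be the set of all tuples
\[
\big(h_1^{-1}(c),\dots,h_k^{-1}(c)\big)
\]
such that $h_1,\dots,h_k\in\Cal E$, each $h_{l+1}$ is a successor of $h_l$, and no $h_l^{-1}(c)$ lies in $z_*+\tau B$. By \eqref{eq:read}, each point of $Y$ is within $3\delta$ of a point of $F$ in every coordinate. The same holds with $Y$ and $F$ interchanged. The set $Y$ is defined from the parameters $g_0,\epsilon,\sigma,c,z_*,\tau$ by a formula that depends only on $X$, $B$ and $k$. We let $\Cal Y_k$ be the family defined by this formula. Since $\delta$ can be arbitrarily small, the proof is complete.
\end{proof}

\subsection*{Proof of Theorem A}
Let $Z\subseteq\C^n$, let $p$ be an interior point of $Z$, and let $q$ be an interior point of its complement. The set
\[
\{1/z: z\neq0,\ q+z(p-q)\in Z\}
\]
is bounded and contains a neighbourhood of $1$. After translating and scaling it, we obtain a set $B$ as in Section 3 that is definable in $(\C,+,\cdot,Z)$. Suppose that $\R$ is not definable.

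Let $K=\cl(\Int B)$ and $X=\bd(K)$. Then $X$ is definable, compact, nonempty and nowhere dense. An open disc that meets $X$ meets both $\Int K$ and $\C\setminus K$, so it is disconnected by $X$. By Fact \ref{fact:continua}(1), $X$ satisfies the hypotheses of Lemma \ref{lem:exist}. Let $M$ be the recurrent set given by that lemma. By Proposition \ref{prop:sym}, $\Sym(M)$ is a discrete group of rotation-dilations about some point $p_0$.

First suppose that $M$ contains a continuum, and choose a point $q_0\neq p_0$ on it. By discreteness, a small closed disc centred at $q_0$ is disjoint from its images under the nontrivial elements of $\Sym(M)$. Write this disc as $uW$ for a frame $u$. Then $M'=u^{-1}M$ is free and recurrent. By Fact \ref{fact:continua}(2), $M'\cap D(0,\rho)$ contains a continuum $\Gamma$. Since $\dim_H\Gamma\geq1$, Corollary \ref{cor:power} gives $k$ and a $\C$-linear $T:\C^k\to\C$ such that $T(\Gamma^k)$ contains a segment $J$ of positive length. Choose finite sets $F_j\subseteq\Gamma^k$ with $T(F_j)\to J$. As $\Gamma$ is infinite, Proposition \ref{prop:code} applies to each $F_j$. Therefore $J$ is a limit of the definable family $\{T(Y):Y\in\Cal Y_k\}$. This contradicts Lemma \ref{lem:segment}.

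Now suppose that $\dist(\cdot,M)\leq2$. The supremum of this function is finite and positive, so $|g|=1$ for all $g\in\Sym(M)$. Thus $\Sym(M)$ is a finite group of rotations. For every $j\geq1$ there is then a closed disc $u_jW$ of radius $j$ that is disjoint from its images under the nontrivial elements of $\Sym(M)$. The set $M_j=u_j^{-1}M$ is free and recurrent, and every point of $\C$ is within $2/j$ of it. For large $j$, choose a finite $F_j\subseteq M_j\cap D(0,\rho)$ at Hausdorff distance at most $3/j$ from $[0,\rho/2]$. Proposition \ref{prop:code} applies to $F_j$, with $z_*$ a point of $M_j$ near $-\rho/2$. Hence $[0,\rho/2]$ is a limit of the family $\Cal Y_1$. This again contradicts Lemma \ref{lem:segment}. \qed

\section{Hausdorff dimension}

\subsection{Proof of Theorem B}
We first prove the direction that needs no regularity. The dimension count in it is that of \cite{EM01}.

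\begin{lem}\label{lem:small}
Let $A\subseteq\C^n$. If $\dim_H A^k=0$ for all $k$, then $A$ does not define $\R$.
\end{lem}

\begin{proof}
Let $L$ be the field generated by the coordinates of the points of $A$ and finitely many parameters. Each power $L^m$ is a countable union of images of subsets of powers of $A$ under rational maps. These maps are locally Lipschitz on their domains, so $\dim_H L^m=0$.

Every number algebraic over $L$ is a simple root of a monic polynomial over $L$. The simple roots of monic polynomials of degree $m$ are given by countably many local holomorphic functions of the coefficients. Hence the algebraic closure of $L$ has Hausdorff dimension zero. So there are a real $t$ and a nonreal $t'$, each transcendental over $L$. Some automorphism of $\C$ fixes $L$ pointwise and sends $t$ to $t'$. It preserves $A$ and the parameters, but it does not preserve $\R$.
\end{proof}

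For the other direction, suppose that some power of $A$ has positive Hausdorff dimension. If $A\subseteq\C$ is not dense, choose $a\notin\cl(A)$ and replace $A$ by $\{1/(z-a):z\in A\}$. This map is locally bi-Lipschitz, so the dimensions of the powers do not change. We may therefore assume that $A$ is bounded. By Corollary \ref{cor:power}, some linear image $T(A^k)\subseteq\C$ has interior. This set is bounded and definable, so Theorem A applies. \qed

\begin{proof}[Proof of the Corollary]
We have $\dim_H A>0$, and if $A\subseteq\C$ then $A\neq\C$. So $A$ defines $\R$ by Theorem B. The real field, with $A$ viewed as a subset of $\R^{2n}$, is then definable. By \cite[Theorem A]{FHW}, every compact set is definable. This includes $\{0\}\cup\{1/j:j\geq1\}$, so $\Z$ is definable. Finally, $(\R,+,\cdot,\Z)$ defines all closed sets \cite[37.6]{Kechris}.
\end{proof}

\subsection{Proof of Theorem C}
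We use induction on $n$. The case $n=1$ is contained in Theorem B. Let $n>1$, and take $P:\C^n\to\C^{n-1}$ and $Y$ as in Lemma \ref{lem:slice}. The fibres of $P$ are complex lines.

Suppose that $P^{-1}(y)\not\subseteq A$ for some $y\in Y$. Then $A\cap P^{-1}(y)$ is a closed proper subset of a complex line and has positive Hausdorff dimension. So the case $n=1$ applies. Otherwise $Y$ is contained in the definable set
\[
E=\{y\in\C^{n-1}:P^{-1}(y)\subseteq A\}.
\]
The complement of $E$ is $P(\C^n\setminus A)$, which is open and nonempty. Thus $E$ is a closed proper subset of $\C^{n-1}$ of Hausdorff dimension $2(n-1)$, and the inductive hypothesis applies. \qed

\subsection{Proof of Theorem D}
For (1), the image of a Fatou--Bieberbach map is open and definable from the map. If it is not dense, then Theorem A applies. For the function $f$ in \eqref{eq:frank}, Frank \cite[Theorem A]{Frank} shows that the definable set
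\[
S=\{f(z):z\in\C^2,\ f(4z)=4f(z)\}
\]
satisfies $D(0,3/4)\subseteq S\subseteq D(0,5/4)$. So $f$ defines $\R$ by Theorem A. The entire function $t\mapsto f(t,0)$ is not a polynomial, by \cite[Theorem C]{Frank}. The expansion of the real field by any transcendental entire function defines $\Z$ \cite{Entire}. Hence $f$ defines $\Z$.

For (2), let $Z\subseteq\C$ be existentially definable. Replacing each inequation $t\neq0$ by $\exists y\,(ty=1)$, we see that $Z$ is a coordinate projection of a closed complex analytic subset of some $\C^m$. An analytic set is a countable union of connected complex manifolds, and on each of these the projection is constant or open. So $Z$ is the union of an open set and a countable set. If $Z$ is uncountable, then $\C\setminus Z$ is a definable Borel set that is not dense. By Theorem B it has Hausdorff dimension zero. \qed

\subsection{Optimality}
In Theorem A, having interior cannot be weakened to being somewhere dense. The set $\Q(i)\cap W$ is bounded and somewhere dense, but by Lemma \ref{lem:small} it does not define $\R$.

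In Theorem B, dense subsets of $\C$ must be excluded. The Borel set $\C\setminus\Q$ has Hausdorff dimension $2$, and it defines the same sets as $\Q$. Nor can Hausdorff dimension be replaced by packing dimension. In \cite[\S7.2]{FHW} there is a compact subset of $[0,1]$ of packing dimension $1/2$ all of whose powers have Hausdorff dimension zero, and Lemma \ref{lem:small} applies to it.

Algebraic hypersurfaces show that the bound in Theorem C is sharp. Below that bound our method gives no general answer for unbounded closed sets, because their linear images in $\C$ may be dense.

\begin{ques}
Is there a closed set $A\subseteq\C^2$ with $0<\dim_H A<2$ that does not define $\R$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{EM01} G.~A. Edgar and C.~Miller, \emph{Hausdorff dimension, analytic sets and transcendence}, Real Anal. Exchange \textbf{27} (2001/02), 335--339.

\bibitem{EM03} G.~A. Edgar and C.~Miller, \emph{Borel subrings of the reals}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1121--1129.

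\bibitem{Entire} \emph{Every transcendental entire function defines $\Z$ over the real field}, arXiv:2612.16939 (2026).

\bibitem{FHW} A.~Fornasiero, P.~Hieronymi and E.~Walsberg, \emph{How to avoid a compact set}, Adv. Math. \textbf{317} (2017), 758--785; arXiv:1612.00785.

\bibitem{Frank} M.~Frank, \emph{A Fatou--Bieberbach definition of the reals that does not come from exponential quotients}, arXiv:2612.11794 (2026).

\bibitem{Fu} H.~Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

\bibitem{H} P.~Hieronymi, \emph{Defining the set of integers in expansions of the real field by a closed discrete set}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2163--2168.

\bibitem{HT} P.~Hieronymi and M.~Tychonievich, \emph{Interpreting the projective hierarchy in expansions of the real line}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3259--3267.

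\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kirby} J.~Kirby, \emph{Around Zilber's quasiminimality conjecture}, Model Theory \textbf{3} (2024).

\bibitem{Marker} D.~Marker, \emph{Semialgebraic expansions of $\C$}, Trans. Amer. Math. Soc. \textbf{320} (1990), 581--592.

\bibitem{Mattila} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Nadler} S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{PS} Y.~Peterzil and S.~Starchenko, \emph{Expansions of algebraically closed fields in o-minimal structures}, Selecta Math. (N.S.) \textbf{7} (2001), 409--445.

\bibitem{Shi} M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. (2) \textbf{147} (1998), 225--267.

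\end{thebibliography}
\end{document}
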